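\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\Li}{\mathfrak{L}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\lie}{\mathscr{L}}
\newcommand{\Et}{\mathscr{E}}
\newcommand{\Zt}{\mathscr{Z}}
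\newcommand{\Vt}{\mathscr{V}}
\newcommand{\Par}{\mathbb{P}(\fv,\bM_0)}
\newcommand{\Parn}{\mathbb{P}_n(\fv,\bM_0)}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\title[The deployment theorem]{The deployment theorem for compact
homogeneous CR~manifolds: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 32V05. Secondary: 17B20, 32L05, 53C30}
\keywords{Homogeneous $CR$ manifold, $CR$-deployment,
parabolic subalgebra}

\begin{document}

\begin{abstract}
The deployment theorem of Altomani, Medori and Nacinovich states that
certain equivariant maps from an $\mathfrak n$-reductive compact
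homogeneous $CR$ manifold onto complex flag manifolds are
$CR$-deployments. We show that this statement has counterexamples, and
we give a short elementary proof of it in every case in which it is true.
The exceptions are described explicitly. A compact connected group has
none exactly when all its simple factors are of type~$A$.

The companion theorem, which extends these maps to holomorphic fibrations
with Stein fibers, is proved as originally stated.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns the fibrations of $\fn$-reductive compact
homogeneous $CR$ manifolds over complex flag manifolds, which were
introduced by Altomani, Medori and Nacinovich in
\cite{AMN}.\footnote{All references to statements of \cite{AMN} are to
the arXiv version.} Other fibrations of compact homogeneous $CR$
manifolds are studied in \cite{AS,GH}.

Let $M=\bK_0/\bM_0$ be $\fn$-reductive, with $CR$ algebra $(\fk_0,\fv)$.
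Each member $\fq$ of a certain family $\Par$ of parabolic subalgebras
gives an equivariant $CR$ map $\pi_\fq:M\to N_\fq$ onto a flag manifold.
The main result of \cite{AMN}, contained in its Theorems 7.8 and~7.9,
has two parts.
\begin{itemize}
\item[(D)] If $\fq$ is maximal in $\Par$, then $\pi_\fq$ is a
$CR$-deployment. That is, its fibers are totally real, and the $(0,1)$
vector fields of $M$ and the vertical vector fields generate, by
brackets, the pullback of the complex structure of $N_\fq$.
\item[(S)] The map $\pi_\fq$ extends to a holomorphic submersion on the
complex realization of $M$, whose fibers are Stein if
$\fn(\fv)\subset\fn(\fq)$.
\end{itemize}

We begin with an example. Let $M$ be $\CP^3$, where we keep only those
$(0,1)$ vectors which are tangent to the fibers of the twistor map
$\CP^3\to\mathbb{HP}^1$. This $CR$ structure is $\fn$-reductive for
$\bK_0=\mathbf{Sp}(2)$. The family $\Par$ has a single member $\fq$, and
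$\pi_\fq$ is the identity map onto the complex manifold $\CP^3$. There
are no nonzero vertical vector fields, and an involutive distribution of
rank one cannot generate one of rank three. Thus \emph{{\rm(D)} is false
as stated}. In fact this $M$ has no deployment, equivariant or not, onto
any flag manifold (Example~\ref{ex:tw}).

So (D) cannot be proved without a restriction, and we prove it under one
that is both necessary and sufficient (Theorem~\ref{thm:dep}). The
restriction is empty when all simple factors of $\fk_0$ are of type $A$,
and for no other group. For all groups, a maximal $\fq$ still has the
property that no other invariant complex structure on $N_\fq$ makes
$\pi_\fq$ a $CR$ map (Proposition~\ref{prop:unique}). Statement (S)
needs no change, and we prove it in full (Theorem~\ref{thm:stein}).

Our argument shortens each of the three steps of \cite{AMN}.

The central step, the generation property, is approached there through
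Kostant's theory of root systems for Levi factors \cite{Kos}; a
generation statement of the same kind reappears in
\cite[Proposition~5.4]{MaNa}. We only use that simple root vectors
generate, and that the orthogonal of a module is a module
(Lemma~\ref{lem:gen}). All that remains of \cite{Kos} is an easy fact
about components of degree one, which we check directly.

The Stein property is deduced in \cite{AMN} from theorems of Matsushima
\cite{Mat} and Matsushima--Morimoto \cite{MM}. We use neither. Instead we
average one holomorphic function over $\bM_0$, a device which is
classical in the study of Stein quotients (see e.g.\ \cite{Snow}).

Finally, $\Par$ is shown in \cite{AMN} to be nonempty by means of a tower
of normalizers and of Morozov's theorem, proved with pairs of Borel
subalgebras as in \cite{Weis,BT}. We make a single maximal choice and use
the trace form (Proposition~\ref{prop:exist}). This idea is not new: it
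adapts the proof of Morozov's theorem in \cite[Ch.~VIII, \S10]{Bou}.

No result of \cite{AMN} is assumed. We rely on the textbook facts about
Lie algebras and algebraic groups recalled below, on Engel's theorem, and
on Cartan's extension theorem. The definitions are in \S\ref{sec:cr}. In
\S\ref{sec:par} we prove the two facts about parabolic subalgebras from
which the theorems are derived in \S\ref{sec:dep}. The counterexamples
are in \S\ref{sec:ex}.

\section{Homogeneous $CR$ manifolds and $CR$ maps}\label{sec:cr}

\subsection{Deployments}
For a $CR$ manifold $M$, let $\Zt_M$ be the sheaf of smooth sections of
$T^{0,1}M$. If $\phi:M\to N$ is a smooth submersion of $CR$ manifolds,
let $\Vt_\phi$ and $\phi^*\Zt_N$ be the sheaves of complex vector fields
on $M$ that $d\phi$ sends to zero and into $T^{0,1}N$, respectively.

\begin{defn}[{\cite[Definition 2.4]{AMN}}]
The submersion $\phi$ is a \emph{$CR$-deployment} if $d\phi$ is injective
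on each $T^{0,1}_pM$ and $\phi^*\Zt_N$ is the sheaf of Lie algebras
generated by $\Zt_M+\Vt_\phi$.
\end{defn}

The injectivity condition says that the fibers of $\phi$ are totally real.

\subsection{Compact groups and $CR$ algebras}
Throughout, $\bK_0\subset\mathbf U(r)$ is a compact connected Lie group
with Lie algebra $\fk_0$. The \emph{complexification} of a closed
subgroup $\bH_0$ of $\mathbf U(r)$ is its Zariski closure $\bH$ in
$\mathbf{GL}_r(\C)$. One has $\bH=\bH_0\exp(i\Lie\bH_0)$ and
$\bH\cap\mathbf U(r)=\bH_0$ (see \cite[Ch.~5]{OV}). As $\bH_0$ is a real
form meeting every component, a holomorphic function on $\bH$ which is
constant on $\bH_0$ is constant.

Let $\bK$ be the complexification of $\bK_0$ and $\fk$ its Lie algebra,
with the conjugation $\bar X=-X^*$. The invariant form $\tr(XY)$ is
nondegenerate on $\fk$, since $\tr(XX^*)>0$ for $X\neq0$. For a subspace
$\fa$ of $\fk$, we write $\fa^\perp$ for its orthogonal in $\fk$ and
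$\lie(\fa)$ for the subalgebra that it generates. For a subalgebra $\fa$,
we write $\fn(\fa)$ for the ideal formed by the nilpotent matrices in its
radical.

Let $\bM_0$ be a closed subgroup of $\bK_0$, possibly disconnected, and
let $\fm=\C\otimes\Lie\bM_0$. The invariant subbundles of the
complexified tangent bundle of $M=\bK_0/\bM_0$ correspond to the
$\Ad(\bM_0)$-invariant subspaces $\fa$ with $\fm\subset\fa\subset\fk$.
We denote by $\Et(\fa)$ the sheaf of sections of the subbundle given by
$\fa$. An invariant $CR$ structure has $\Zt_M=\Et(\fv)$, where $\fv$ is
an $\Ad(\bM_0)$-invariant subalgebra with $\fv\cap\bar\fv=\fm$. The pair
$(\fk_0,\fv)$ is its \emph{$CR$ algebra} \cite{MeNa}.

\begin{defn}[{\cite[Definition 4.3]{AMN}}]
$M$ is \emph{$\fn$-reductive} if $\fv=\fm\oplus\fn(\fv)$.
\end{defn}

The next observation is also used in \cite[\S3]{AMN}.

\begin{lem}\label{lem:sheaf}
The sheaf of Lie algebras generated by $\Et(\fa)$ is $\Et(\lie(\fa))$.
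\end{lem}

\begin{proof}
It suffices to show that
$\Et(\fa)+[\Et(\fa),\Et(\fa)]=\Et(\fa+[\fa,\fa])$, and to iterate. View a
basis $(X_i)$ of $\fa$ as left invariant vector fields on $\bK_0$. Two
sections of $\Et(\fa)$ lift to fields $\sum f_iX_i$ and $\sum g_jX_j$,
whose bracket is $\sum f_ig_j[X_i,X_j]$ modulo the $X_i$. So the two
sides have the same values at every point. The left hand side is a
$\mathcal C^\infty$-module, because $f[X,Y]=[X,fY]-(Xf)Y$. Hence they
are equal.
\end{proof}

\section{Parabolic subalgebras}\label{sec:par}

\subsection{Notation and standard facts}\label{sub:std}
For the following facts see \cite{Bou,OV,Wolf}. Every solvable subalgebra
of $\fk$ lies in a Borel subalgebra $\fb$, and $\fb^\perp$ is the set of
nilpotent elements of $\fb$. A subalgebra $\fq$ is \emph{parabolic} if it
contains a Borel subalgebra. Then
\[
\fq=\Li(\fq)\oplus\fn(\fq),\qquad\text{where }\ \Li(\fq)=\fq\cap\bar\fq
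\ \text{ and }\ \fn(\fq)=\fq^\perp .
\]
The normalizer $\bQ$ of $\fq$ in $\bK$ is connected, with Lie algebra
$\fq$. It is the semidirect product of the complexification $\bQ_r$ of
$\bQ\cap\bK_0$ and of $\bQ_n=\exp\fn(\fq)$. The group $\bK_0$ is
transitive on the flag manifold $N_\fq=\bK/\bQ$, whose $CR$ algebra is
$(\fk_0,\fq)$.

Moreover, $\fq$ contains a Cartan subalgebra $\ft=\bar\ft$ of $\fk$. Its
root spaces $\fk^\beta$ satisfy $\overline{\fk^\beta}=\fk^{-\beta}$, and
every subalgebra containing $\ft$ is the sum of $\ft$ and of some root
spaces. There are a system of simple roots and a subset $\Phi$ of it such
that
\begin{equation}\label{eq:roots}
\Li(\fq)=\ft\oplus\sum_{\beta_\Phi=0}\fk^\beta,\qquad
\fn(\fq)=\sum_{\beta>0,\ \beta_\Phi\neq0}\fk^\beta .
\end{equation}
Here $\beta_\Phi$ is obtained by expanding $\beta$ in simple roots and
keeping only the terms in $\Phi$. Each positive (negative) root vector is
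an iterated bracket $[X_s,[\dots,[X_2,X_1]\dots]]$ of positive (negative)
simple root vectors. In particular, $\fq$ is generated by $\Li(\fq)$ and
the $\fk^\alpha$ with $\alpha\in\Phi$.

\subsection{Subalgebras containing the Levi factor}
Fix $\fq$ as in \eqref{eq:roots}. For $\alpha\in\Phi$, let
$\fq_\alpha\supsetneq\fq$ be the parabolic subalgebra corresponding to
$\Phi\setminus\{\alpha\}$, and put
\[
\fk_{\alpha,j}=\sum_{\beta_\Phi=j\alpha}\fk^\beta\quad(j\neq0),\qquad
\fh_\alpha=\Li(\fq)\oplus\fn(\fq_\alpha),\qquad
\fe_\alpha=\fh_\alpha\oplus\sum_{j\geq2}\fk_{\alpha,j}.
\]
Then $\fq=\fe_\alpha\oplus\fk_{\alpha,1}$. The subspace $\fe_\alpha$ is a
subalgebra: for roots $\beta,\gamma$ of $\fq$, the equality
$\beta_\Phi+\gamma_\Phi=\alpha$ forces $\beta_\Phi=\alpha$ or
$\gamma_\Phi=\alpha$.

\begin{defn}
We call $\alpha\in\Phi$ a \emph{multiple root of $\fq$} if
$\fk_{\alpha,j}\neq0$ for some $j\geq2$, that is, if
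$\fe_\alpha\neq\fh_\alpha$.
\end{defn}

\begin{lem}\label{lem:gen}
Every subalgebra $\fe$ with $\Li(\fq)\subset\fe\subsetneq\fq$ is
contained in $\fe_\alpha$ for some $\alpha\in\Phi$.
\end{lem}

\begin{proof}
Since $\fe\neq\fq$, there is $\alpha\in\Phi$ with
$\fk^\alpha\not\subset\fe$. Then the $\Li(\fq)$-module $\fe^\perp$
contains $\fk^{-\alpha}$. A root vector in $\fk_{\alpha,-1}$ is an
iterated bracket with one entry in $\fk^{-\alpha}$ and all the others in
$\Li(\fq)$, so it also lies in $\fe^\perp$. Therefore
$\fe\subset\fq\cap(\fk_{\alpha,-1})^\perp=\fe_\alpha$.
\end{proof}

\subsection{Invariant parabolic subalgebras}

\begin{prop}\label{prop:exist}
Let $\fn$ be an $\Ad(\bM_0)$-invariant subalgebra of $\fk$ consisting of
nilpotent matrices. Then $\fn\subset\fn(\fp)$ for some
$\Ad(\bM_0)$-invariant parabolic subalgebra $\fp\supset\fm$.
\end{prop}

\begin{proof}
Choose $\fu\supset\fn$ maximal among the $\Ad(\bM_0)$-invariant
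subalgebras of $\fk$ consisting of nilpotent matrices. Its normalizer
$\fp$ in $\fk$ is $\Ad(\bM_0)$-invariant and contains $\fm$. For
$Y\in\fp$, the solvable algebra $\fu+\C Y$ lies in a Borel subalgebra
$\fb$, and $\fu\subset\fb^\perp$. Hence $\fu^\perp$ contains $\fp$ and
contains a Borel subalgebra. It remains to show that the inclusion
$\fu\subset\fp^\perp$ is an equality, for then $\fp=\fu^\perp$ is
parabolic and $\fn(\fp)=\fu$.

We first check, as in the proof of Cartan's solvability criterion, that
every $X\in\fp\cap\fp^\perp$ is nilpotent. Let $S$ be the matrix acting
as $\bar\lambda$ on the generalized $\lambda$-eigenspace of $X$, for each
$\lambda$. On $\mathfrak{gl}_r(\C)$, the map $\ad S$ acts as $\bar\mu$ on
the generalized $\mu$-eigenspace of $\ad X$. So it is a polynomial in
$\ad X$, and $[S,\fu]\subset\fu$. The orthogonal projection
$\mathfrak{gl}_r(\C)\to\fk$ commutes with $\ad\fk$, and hence sends $S$
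to an element $Y$ of $\fp$. Thus $0=\tr(XY)=\tr(XS)=\sum|\lambda|^2$,
and $X$ is nilpotent.

The maximality of $\fu$ now gives $\fp\cap\fp^\perp=\fu$. If the
$\fu$-module $\fp^\perp/\fu$ were nonzero, Engel's theorem would give
$X\in\fp^\perp\setminus\fu$ with $[\fu,X]\subset\fu$. But then
$X\in\fp\cap\fp^\perp=\fu$, a contradiction.
\end{proof}

\section{The deployment theorem}\label{sec:dep}

In this section $M=\bK_0/\bM_0$ is $\fn$-reductive, with $CR$ algebra
$(\fk_0,\fv)$.

\begin{defn}
As in \cite{AMN}, $\Par$ is the set of $\Ad(\bM_0)$-invariant parabolic
subalgebras $\fq$ such that
\[
\fv\subset\fq,\qquad \fn(\fv)\cap\Li(\fq)=0 .
\]
We denote by $\Parn$ the subset of those with $\fn(\fv)\subset\fn(\fq)$.
\end{defn}

Both sets are nonempty, by Proposition~\ref{prop:exist} applied to
$\fn(\fv)$, and so both have maximal elements. For $\fq\in\Par$ we have
$\bM_0\subset\bQ$, which gives an equivariant smooth submersion
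$\pi_\fq:M\to N_\fq$.

\begin{lem}\label{lem:crit}
For $\fq\in\Par$, the map $\pi_\fq$ is $CR$ and has totally real fibers.
It is a $CR$-deployment if and only if $\lie(\fv+\Li(\fq))=\fq$.
\end{lem}

\begin{proof}
We have $\Zt_M=\Et(\fv)$, $\Vt_{\pi_\fq}=\Et(\Li(\fq))$ and
$\pi_\fq^*\Zt_{N_\fq}=\Et(\fq)$. The first claim follows from
$\fv\subset\fq$ and $\fv\cap\Li(\fq)=\fm$, and the second from
Lemma~\ref{lem:sheaf}.
\end{proof}

\begin{lem}\label{lem:max}
If $\fq$ is maximal in $\Par$, or maximal in $\Parn$, then
$\fv\not\subset\fh_\alpha$ for all $\alpha\in\Phi$.
\end{lem}

\begin{proof}
The algebra $\fq_\alpha$ contains $\fv$. It is normalized by the
connected group $\bQ$, and hence by $\bM_0$. By \eqref{eq:roots},
\[
\fh_\alpha\cap\Li(\fq_\alpha)=\Li(\fq),\qquad
\fh_\alpha\cap\fn(\fq)=\fn(\fq_\alpha).
\]
Suppose that $\fv\subset\fh_\alpha$. The first equality gives
$\fq_\alpha\in\Par$. If $\fq\in\Parn$, the second gives
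$\fq_\alpha\in\Parn$. In either case $\fq$ is not maximal.
\end{proof}

\begin{thm}[the deployment theorem, corrected]\label{thm:dep}
Let $\fq$ be maximal in $\Par$, or maximal in $\Parn$. Then
$\pi_\fq:M\to N_\fq$ is a $CR$-deployment if and only if
\begin{equation}\label{eq:cond}
\fv\not\subset\fe_\alpha\quad
\text{for every multiple root $\alpha$ of $\fq$.}
\end{equation}
In particular, $\pi_\fq$ is a $CR$-deployment if $\fq$ has no multiple
root. This is so when $\fq$ is a Borel subalgebra, and for every $\fq$
when all simple ideals of $\fk$ are of type~$A$.
\end{thm}

\begin{proof}
By Lemmas \ref{lem:crit} and \ref{lem:gen}, $\pi_\fq$ fails to be a
deployment exactly when $\fv\subset\fe_\alpha$ for some $\alpha\in\Phi$.
By Lemma~\ref{lem:max}, such an $\alpha$ has
$\fe_\alpha\neq\fh_\alpha$, so it is multiple. For the last sentence,
note that $\beta_\Phi=\beta$ for a Borel subalgebra, and that in type $A$
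the coefficients of a root on the simple roots are $0$ or $\pm1$.
\end{proof}

Even when \eqref{eq:cond} fails, $M$ determines the complex structure of
the base in the following sense.

\begin{prop}\label{prop:unique}
Let $\fq$ be maximal in $\Par$, or maximal in $\Parn$. Then the complex
structure of $N_\fq$ is the only $\bK_0$-invariant one for which
$\pi_\fq$ is $CR$.
\end{prop}

\begin{proof}
Such a structure is given by a subalgebra $\fq'\supset\fv+\Li(\fq)$ which
contains exactly one of $\fk^{\beta}$, $\fk^{-\beta}$ whenever
$\beta_\Phi\neq0$. If $\fq'\neq\fq$, then $\fk^{-\alpha}\subset\fq'$ for
some $\alpha\in\Phi$. Taking brackets, we get
$\fk_{\alpha,-j}\subset\fq'$ for all $j\geq1$. Hence
$\fv\subset\fq\cap\fq'\subset\fh_\alpha$, contrary to
Lemma~\ref{lem:max}.
\end{proof}

\subsection{The holomorphic extension}
Let $\bM$ be the complexification of $\bM_0$. It normalizes the unipotent
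algebraic group $\bV_n=\exp\fn(\fv)$. Hence $\bV=\bM\bV_n$ is an
algebraic subgroup of $\bK$, with Lie algebra $\fv$. The manifold
$\bK/\bV$ is the realization of $M$ used in \cite{AMN}.

\begin{thm}[holomorphic extension]\label{thm:stein}
The inclusion $\bK_0\subset\bK$ induces a generic $CR$-embedding
$M\hookrightarrow\bK/\bV$. For every $\fq\in\Par$ we have
$\bV\subset\bQ$, and $\pi_\fq$ is the restriction to $M$ of the
holomorphic fibration $\bK/\bV\to\bK/\bQ$. If $\fq\in\Parn$, the fibers
of this fibration are Stein.
\end{thm}

\begin{proof}
Let $\fq\in\Par$. From $\bM_0\subset\bQ\cap\bK_0$ we get
$\bM\subset\bQ_r$, and from $\fv\subset\fq$ we get $\bV_n\subset\bQ$.
So $\bV\subset\bQ$, and $\pi_\fq$ is the composition
$M\to\bK/\bV\to\bK/\bQ$.

From now on take $\fq$ in the nonempty set $\Parn$, so that
$\bV_n\subset\bQ_n$. Then $\bV\cap\bK_0\subset\bV\cap\bQ_r=\bM$, whence
$\bV\cap\bK_0=\bM_0$, and $M\to\bK/\bV$ is an embedding. The $(1,0)$ part
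of its differential at the base point is the projection
$\fk/\fm\to\fk/\fv$. This is onto and has kernel $\fv/\fm$, which means
that the embedding is generic and induces the given $CR$ structure.

It remains to show that $F=\bQ/\bV$ is Stein. Consider
\[
E=\bQ/\bV_n\simeq\bQ_r\times(\bQ_n/\bV_n).
\]
The first factor is closed in $\mathbf{GL}_r(\C)$. The second, being a
homogeneous space of a unipotent group, is isomorphic to some $\C^d$.
Thus $E$ is Stein. The group $\bM$ acts on $E$ on the right, and its
orbits are the fibers of the holomorphic submersion $E\to F$.

Let $y_1,y_2,\dots$ be a finite or infinite sequence of distinct points
of $F$ with no accumulation point. The union of the fibers $E_j$ over the
$y_j$ is a closed complex submanifold of $E$. By Cartan's theorem, a
holomorphic function on a closed complex submanifold of a Stein manifold
extends to the whole manifold (see \cite{GR}). So there is a holomorphic
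$f$ on $E$ with $f=j$ on $E_j$. Its average
\[
\tilde f(x)=\int_{\bM_0}f(xg)\,dg
\]
for the normalized Haar measure is holomorphic and $\bM_0$-invariant,
hence $\bM$-invariant. It descends to a holomorphic function on $F$ with
value $j$ at $y_j$. Therefore $F$ is holomorphically separable and
holomorphically convex, that is, Stein.
\end{proof}

Choosing $\fq$ maximal in $\Parn$, we get both properties for the same map.

\begin{cor}\label{cor:both}
Assume that a maximal element of $\Parn$ satisfies \eqref{eq:cond}, as is
always the case in type $A$. Then $M$ has an equivariant $CR$-deployment
onto a complex flag manifold which is the restriction of a holomorphic
fibration with Stein fibers. \qed
\end{cor}

\section{Examples}\label{sec:ex}

Every multiple root produces a counterexample to (D).

\begin{prop}\label{prop:sharp}
Let $\alpha$ be a multiple root of a parabolic subalgebra $\fq$. Put
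$\bM_0=\bQ\cap\bK_0$ and $\fv=\fe_\alpha$. Then $(\fk_0,\fv)$ defines an
$\fn$-reductive $CR$ structure on $\bK_0/\bM_0$, the algebra $\fq$ is
maximal in both $\Par$ and $\Parn$, and $\pi_\fq$ is not a
$CR$-deployment. If $\Phi=\{\alpha\}$, then $\Par=\{\fq\}$.
\end{prop}

\begin{proof}
The group $\bM_0$ is connected and $\fm=\Li(\fq)=\fv\cap\bar\fv$, so
$\fv$ defines an invariant $CR$ structure. The radical of $\fv$ is the
sum of $\fv\cap\fn(\fq)$ and of the center of $\Li(\fq)$, which lies in
$\ft$. Hence $\fn(\fv)=\fv\cap\fn(\fq)$. So the structure is
$\fn$-reductive and $\fq\in\Parn$.

A parabolic subalgebra $\fq'\supsetneq\fq$ contains $\fq_\gamma$ for some
$\gamma\in\Phi$. Then $\fn(\fv)\cap\Li(\fq')$ contains $\fk^\gamma$ if
$\gamma\neq\alpha$, and contains $\sum_{j\geq2}\fk_{\alpha,j}\neq0$ if
$\gamma=\alpha$. Thus $\fq$ is maximal. Since
$\lie(\fv+\Li(\fq))=\fv\neq\fq$, the map $\pi_\fq$ is not a deployment.

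Let now $\Phi=\{\alpha\}$. A parabolic subalgebra containing $\Li(\fq)$
contains $\fk^\alpha$ or $\fk^{-\alpha}$, so it is $\fq$, $\bar\fq$ or
$\fk$. The last two are not in $\Par$, because
$0\neq\fn(\fv)\subset\fn(\fq)$.
\end{proof}

\begin{cor}
Statement {\rm(D)} holds for all $\fn$-reductive $\bK_0$-homogeneous $CR$
manifolds if and only if all simple ideals of $\fk$ are of type $A$.
\end{cor}

\begin{proof}
Sufficiency is part of Theorem~\ref{thm:dep}. In a simple ideal which is
not isomorphic to one of type $A$, some simple root $\alpha$ has
coefficient at least $2$ in the highest root. Apply
Proposition~\ref{prop:sharp} with $\Phi=\{\alpha\}$.
\end{proof}

\begin{exam}\label{ex:tw}
Let $\bK_0=\mathbf{Sp}(2)$ act on $\mathbb H^2=\C^4$. The roots are
$\pm e_1\pm e_2$, $\pm2e_1$, $\pm2e_2$. Take the simple roots
$\alpha=e_1-e_2$ and $\gamma=2e_2$, and $\Phi=\{\alpha\}$. Then
$N_\fq=\CP^3$, and $\alpha$ is multiple because $2e_1=2\alpha+\gamma$.
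We have
\[
\Li(\fq)=\ft\oplus\fk^{2e_2}\oplus\fk^{-2e_2},\qquad
\fv=\fe_\alpha=\Li(\fq)\oplus\fk^{2e_1},\qquad
\fq=\fv\oplus\fk^{e_1-e_2}\oplus\fk^{e_1+e_2}.
\]
The algebra $\fv$ is the intersection of $\fq$ with the complexified Lie
algebra of $\mathbf{Sp}(1)\times\mathbf{Sp}(1)$, whose orbit through the
base point is a twistor line. So the manifold $M$ of
Proposition~\ref{prop:sharp} is the one described in the Introduction.

There is no $CR$-deployment $\phi$ of $M$ onto any K\"ahler manifold
$(N,\omega)$. Indeed, $\phi$ would restrict to a holomorphic immersion on
each twistor line, so the class of $\phi^*\omega$ in
$H^2(\CP^3,\mathbb R)$ would be nonzero. Its cube would then be nonzero,
giving $\dim_\C N\geq3$. The submersion $\phi$ would thus be a local
diffeomorphism, with $\Vt_\phi=0$. But $\Zt_M$ is involutive of rank one,
while $\phi^*\Zt_N$ has rank three.

This $M$ belongs to the class of minimal orbits that motivates
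\cite{AMN}. Sending a complex line to the flag formed by the line and its
quaternionic span identifies $M$ with the compact orbit of
$\mathbf{SL}_2(\mathbb H)$ in the manifold of flags
$L_1\subset L_2\subset\C^4$. The $CR$ structures agree, because this
orbit is the preimage of the totally real submanifold $\mathbb{HP}^1$ of
the Grassmannian of planes.
\end{exam}

\begin{rmk}
The example also contradicts \cite[Proposition~7.7]{AMN}, from which (D)
is derived. The proof given there treats $\fq\oplus\fk_{\alpha,-1}$ as a
parabolic subalgebra. This space is not closed under brackets when
$\alpha$ is multiple. In Example~\ref{ex:tw} we have
$[\fk^{-e_1+e_2},\fk^{-e_1-e_2}]=\fk^{-2e_1}$.
\end{rmk}

\begin{exam}
The manifold of Example~\ref{ex:tw} is Levi flat, but (D) also fails for
manifolds of finite type. Let $\fk$ be of type $G_2$, with short simple
root $\alpha$ and long simple root $\gamma$. For $\Phi=\{\alpha\}$,
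Proposition~\ref{prop:sharp} applies to
\[
\fv=\ft\oplus\fk^{\gamma}\oplus\fk^{-\gamma}\oplus\fk^{2\alpha+\gamma}
\oplus\fk^{3\alpha+\gamma}\oplus\fk^{3\alpha+2\gamma}.
\]
Since $[\fk^{3\alpha+\gamma},\fk^{-2\alpha-\gamma}]=\fk^\alpha$, we have
$\lie(\fv+\bar\fv)=\fk$. By Lemma~\ref{lem:sheaf}, the $(0,1)$ and
$(1,0)$ vector fields generate all complex vector fields on $M$.
\end{exam}

\end{document}
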